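\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\title{Global regularity of the Doi model with large viscous stress\\ and weak spatial diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider the two-dimensional Doi model with viscous stress of arbitrary strength and spatial diffusion $(-\Delta)^\alpha$. We prove global regularity for large data for every $\alpha\in[\frac12,1]$, and more generally for $\alpha$ above a threshold which is less than $\frac12$ and tends to zero with the concentration. The initial velocity need only be square integrable, and the initial number density bounded. For the standard model $\alpha=1$, we also prove uniqueness of weak solutions with such data. The key step shows that a viscosity which is nearly transported by the flow can be frozen in time at small scales, however rough it is and however large its contrast.
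\end{abstract}

\section{Introduction}

A dilute suspension of rigid rods is described by the fluid velocity $u(t,x)$ and by the distribution $f(t,x,\theta)\ge0$ of rods with position $x$ and direction $m=(\cos\theta,\sin\theta)$. On $\T^2=(\R/2\pi\mathbb Z)^2$ we study the system
\begin{equation}
\begin{gathered}
\partial_t u+u\cdot\nabla u=-\nabla P+\Delta u+\nabla\cdot(\sigma_E+\sigma_V),\qquad \nabla\cdot u=0,\\
\partial_t f+u\cdot\nabla f+\nu\Lambda^{2\alpha}f=k\partial_\theta^2f-\partial_\theta(b[u]f),\qquad b[u]=m^\perp\cdot(\nabla u)m,\\
\sigma_E=2\int_{\Sone}\Big(m\otimes m-\frac12\mathbb I\Big)f\,d\theta,\qquad
\sigma_V=\eta\int_{\Sone}(\nabla u:m\otimes m)\,m\otimes m\,f\,d\theta,\\
u(0)=u_0,\qquad f(0)=f_0 .
\end{gathered}\tag{Doi}\label{Doi}
\end{equation}
Here $\nabla$ and $\Lambda=(-\Delta)^{1/2}$ act in $x$, $(\nabla u)_{ij}=\partial_ju_i$, and $0<\alpha\le1$. The constants $\nu>0$ and $k\ge0$ are the spatial and rotational diffusivities, and $\eta\ge0$ measures the concentration. The number density is $\rho=\int f\,d\theta$.

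For $\alpha=1$ and $k>0$, La \cite{La} proved global well-posedness for every $\eta$. He assumes that $u_0\in H^2$ and $\rho_0\in L^\infty$, that $f_0$ has finite entropy, and that the fourth and sixth moments of $f_0$ lie in $H^2$ and $H^1$ respectively. Spatial diffusion is essential to his proof, although it is small enough to be dropped in most applications. We ask how much of it is needed.

The difficulty comes from the viscous stress $\sigma_V$. We have $\nabla u+\sigma_V=A\nabla u$, where $A(t,x)$ is the symmetric linear map on matrices given by
\begin{equation}
A\xi=\xi+\eta\int_{\Sone}(\xi:m\otimes m)\,m\otimes m\,f\,d\theta,\qquad 1\le A\le1+\eta\rho. \tag{Visc}\label{Visc}
\end{equation}
Thus the fluid has a variable viscosity of large contrast, which the flow itself mixes. Diffusion smooths the length scale $\ell$ in a time $\ell^{2\alpha}$. The energy bound $\nabla u\in L^2_{t,x}$ allows a strain of order $\ell^{\alpha-1}$ to accumulate on a disc of radius $\ell$ during this time. So $\alpha=1$ is critical for the energy, and every $\alpha<1$ is supercritical.

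We overcome this by proving that, for every $\epsilon>0$,
\[
\int_{t-\tau}^t\norm{\nabla u}_{L^2}^2\,ds\le C_\epsilon\tau^{1-\epsilon}.
\]
The proof uses only the ellipticity and boundedness of $A$ and the fact that its material derivative is square integrable. The estimate lowers the accumulated strain to about $\ell^{2\alpha-1}$. A small gain of integrability then takes us past $\alpha=\frac12$.

\paragraph{Notion of the solution.}
As in \cite{La}, we describe $f$ through its moments. We allow $f(t,x,\cdot)$ to be a nonnegative measure on $\Sone$ and set $M_\varphi=\int\varphi f\,d\theta$ for $\varphi\in C^\infty(\Sone)$. The second line of \eqref{Doi} becomes
\begin{equation}
\partial_tM_\varphi+\nabla\cdot(uM_\varphi)+\nu\Lambda^{2\alpha}M_\varphi=h_\varphi:=kM_{\varphi''}+\sum_{i,j}\partial_ju_i\,M_{m_i^\perp m_j\varphi'}. \tag{ME}\label{ME}
\end{equation}

\begin{definition}
A weak solution is a pair $(u,f)$ such that, on each finite time interval, $u\in L^\infty L^2\cap L^2H^1$, the moments are measurable, and $\rho$ is bounded. The first line of \eqref{Doi} and all the equations \eqref{ME} are required to hold in distributions, with the given initial data.
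\end{definition}

\begin{theorem}\label{Main}
There is a nondecreasing function $\alpha_*:[0,\infty)\to[0,\frac12)$, with $\alpha_*(\kappa)\to0$ as $\kappa\to0$, for which the following holds. Let $\nu>0$, $k\ge0$ and $\eta\ge0$. Let $u_0\in L^2(\T^2)$ be divergence free, let $f_0\ge0$ satisfy $\rho_0\in L^\infty(\T^2)$, and suppose that
\[
\alpha_*(\eta\norm{\rho_0}_{L^\infty})<\alpha\le1 .
\]
\begin{enumerate}
\item[(i)] There is a global weak solution for which $u$ and all the moments $M_\varphi$ are smooth for $t>0$. All their derivatives are bounded on $[t_0,\infty)\times\T^2$ for every $t_0>0$.
\item[(ii)] If $\alpha=1$, this is the only weak solution. The same is true for $\alpha<1$ if $u_0\in H^3(\T^2)$ and $f_0\in H^3(\T^2\times\Sone)$. If the data are smooth, then $(u,f)$ is smooth up to $t=0$.
\item[(iii)] If $k>0$, then $f$ is a smooth function for $t>0$. As $t\to\infty$, $u$ and $f$ converge exponentially in every $C^l$ to the averages of $u_0$ and $f_0$.
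\end{enumerate}
\end{theorem}

In particular, half a Laplacian suffices for all $\eta$ and all data. Any $\alpha>0$ suffices if $\eta\norm{\rho_0}_{L^\infty}$ is less than a constant depending on $\alpha$ alone. For $\alpha=1$, the theorem removes from \cite{La} every differentiability assumption on the data, the entropy assumption, and the condition $k>0$. For the data considered there, the two solutions coincide by (ii).

\paragraph{Previous works.}
Without viscous stress, global regularity holds in two dimensions even for $\nu=0$; see Constantin and Masmoudi \cite{CM} and Constantin and Seregin \cite{CS}. Other results without viscous stress are in \cite{OT,CL}. With viscous stress, Lions and Masmoudi \cite{LM} constructed global weak solutions for $\nu=0$, and Zhang and Zhang \cite{ZZ} obtained local solutions and global solutions under smallness conditions. The closest result to ours is \cite{La}, from which we take the use of moments and of the bound $|M_\varphi|\le\rho\norm{\varphi}_{L^\infty}$. For $\alpha=1$, Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer \cite{DEGH} constructed weak solutions with $u_0,f_0\in L^2$, allowing also for swimming particles. They proved uniqueness provided that one of the solutions has additional regularity.

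The same obstacle appears in the Boussinesq system with temperature-dependent viscosity. Large contrast is allowed when the temperature has second-order diffusion \cite{WZ}. For diffusion $\Lambda$, Abidi and Zhang \cite{AZ} require the viscosity to be close to a constant; see \cite{ZDC} for a supercritical extension. For purely transported viscosity, the results of \cite{Des} and \cite{LZ} assume small contrast and small data respectively. We know of no earlier regularity theorem for large data and large contrast with $\alpha<1$.

Our proof borrows the perturbation argument of Meyers \cite{Mey}, the estimate of Crippa and De Lellis \cite{CD} showing that a Sobolev flow is Lipschitz outside a small set, and Campanato's scheme of comparison and iteration. The new ingredient is Lemma \ref{Freeze}.

\paragraph{Notation.}
We write $\norm{\cdot}_p$ for the $L^p$ norm in $x$, and $\norm{\cdot}=\norm{\cdot}_2$. The mean of $u$ is conserved, and by Galilean invariance we take it to be zero. Let $H$ be the space of divergence-free $L^2$ fields with mean zero, let $\PP$ be the orthogonal projection onto $H$, and let $V=H\cap H^1$. The Littlewood--Paley blocks $\Delta_j$, $j\ge0$, have symbols supported in $2^{j-1}\le|\xi|\le2^{j+1}$. We use the standard Bernstein, product and interpolation inequalities \cite{BCD} freely.

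We also need the maximal function $u^\sharp$ of $|\nabla u|$. For smooth periodic $u$ and all $x,y\in\R^2$, it satisfies
\begin{equation}
|u(x)-u(y)|\le C|x-y|\big(u^\sharp(x)+u^\sharp(y)\big),\qquad \lVert u^\sharp\rVert\le C\norm{\nabla u}, \tag{Max}\label{Max}
\end{equation}
with $C$ independent of the period (see \cite{CD}).

\section{Navier--Stokes equations with nearly transported viscosity}

We first study smooth solutions $u(t)\in V$ of
\begin{equation}
\partial_tu+u\cdot\nabla u+\nabla P=\nabla\cdot(A\nabla u+\sigma),\qquad A=A^*,\qquad 1\le A\le1+\kappa, \tag{NS}\label{NS}
\end{equation}
where $A$ and $\sigma$ are smooth. We write $D_t=\partial_t+u\cdot\nabla$.

Let $S_p$ be the norm on $L^2(0,\infty;L^p(\T^2))$ of the operator
\[
F\mapsto\nabla\int_0^te^{(t-s)\Delta}\PP\,\nabla\cdot F(s)\,ds,
\]
acting on complex matrix fields with the Frobenius norm. It is finite for $1<p<\infty$, by maximal regularity for the heat equation \cite{HP} and the boundedness of the Riesz transforms. Plancherel's theorem gives $S_2\le1$, so $\limsup_{p\downarrow2}S_p\le1$ by complex interpolation.

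We call $p\in(2,\infty)$ \emph{admissible} if $\kappa S_p<2+\kappa$, and we define
\[
\alpha_*(\kappa)=\inf\Big\{\frac2{p+2}:\ p\text{ admissible}\Big\}.
\]
For any $\kappa$, every $p$ close enough to $2$ is admissible. Any given $p$ is admissible for small $\kappa$, and admissibility is preserved when $\kappa$ decreases. Hence $\alpha_*$ has the properties stated in Theorem \ref{Main}.

\begin{theorem}\label{Morrey}
Let $u$ solve \eqref{NS} on $[0,T)\times\T^2$, with $T\le1$, and suppose that
\[
\norm{u}_{L^\infty L^2}+\norm{\nabla u}_{L^2L^2}+\norm{D_tA}_{L^2L^2}+\norm{\sigma}_{L^\infty L^\infty}\le B.
\]
Let $t_0>0$, $0<\epsilon<1$ and $r<\infty$, and let $p$ be admissible. Then for $t_0\le t<T$ and $0<\tau\le t_0/4$,
\[
\int_{t-\tau}^t\norm{\nabla u}^2ds\le C\tau^{1-\epsilon},\qquad \norm{u(t)}_r\le C,\qquad
\int_{t-\tau}^t\norm{\nabla u}_p\,ds\le C\tau^{\frac12+\frac1p-\epsilon},
\]
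where $C$ depends only on $B,\kappa,t_0,\epsilon,r,p$.
\end{theorem}

\subsection{Energy and Meyers estimates}

Let $\cA_s$ be the self-adjoint operator on $H$ associated with the form $\int A(s)\nabla v:\nabla\phi\,dx$ on $V$.

\begin{lemma}\label{Basic}
(a) For $\phi\in V$ and $s<t$,
\begin{equation}
\sup_{[s,t]}\norm{u-\phi}^2+\int_s^t\norm{\nabla u}^2\le C_0\Big(\norm{u(s)-\phi}^2+(t-s)\norm{\nabla\phi}^2+\int_s^t\norm{\sigma}^2\Big), \tag{Cac}\label{Cac}
\end{equation}
where $C_0$ depends only on $\kappa$ and on an upper bound for $\norm{u}_{L^4(s,t;L^4)}$.

(b) For admissible $p$, with $C=C(\kappa,p)$,
\begin{equation}
\norm{\nabla u}_{L^2(s,t;L^p)}\le C(t-s)^{1/p}\norm{\nabla u(s)}+C\norm{\sigma-u\otimes u}_{L^2(s,t;L^p)}. \tag{Mey}\label{Mey}
\end{equation}

(c) There is $p_0=p_0(\kappa)>2$ such that $\norm{\nabla\phi}_{p_0}\le C(\kappa)(\norm{\nabla\phi}+\norm{\cA_s\phi})$ for all $\phi\in D(\cA_s)$.

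Parts (a) and (c) hold with the same constants on a square torus of any size.
\end{lemma}

\begin{proof}
(a) Test \eqref{NS} with $w=u-\phi$. By Ladyzhenskaya's inequality, which is scale invariant for functions of mean zero, the convective term is at most
\[
\norm{u}_4\norm{\nabla\phi}\norm{w}_4\le\norm{\nabla\phi}^2+\tfrac14\norm{\nabla w}^2+C\norm{u}_4^4\norm{w}^2 .
\]
Hence $\frac d{dt}\norm w^2+\norm{\nabla w}^2\le C(\norm{\nabla\phi}^2+\norm\sigma^2+\norm u_4^4\norm w^2)$, and Gr\"onwall's inequality applies.

(b) Put $\lambda=1+\kappa/2$, so that $|A-\lambda|\le\kappa/2$. Then
\[
\partial_tu-\lambda\Delta u=\PP\,\nabla\cdot\big((A-\lambda)\nabla u+\sigma-u\otimes u\big).
\]
In Duhamel's formula for $\nabla u$, the term containing $A-\lambda$ has norm at most $\frac{\kappa S_p}{2+\kappa}\norm{\nabla u}_{L^2L^p}$, so it can be absorbed. For the initial term we use $\lVert e^{\lambda t'\Delta}\nabla u(s)\rVert_p\le C(t')^{1/p-1/2}\norm{\nabla u(s)}$.

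(c) Let $F=\nabla(-\Delta)^{-1}\cA_s\phi$ and $\mathcal R=\nabla\Delta^{-1}\PP\,\nabla\cdot$. Then $\lambda\nabla\phi=\mathcal R\big(F-(A(s)-\lambda)\nabla\phi\big)$. The $L^p$ norm of $\mathcal R$ does not depend on the size of the torus. It equals $1$ for $p=2$, and by interpolation it is close to $1$ for $p$ close to $2$. A Neumann series therefore gives $\norm{\nabla\phi}_{p_0}\le C\norm F_{p_0}$ for some $p_0>2$. Finally, $\norm F\le(1+\kappa)\norm{\nabla\phi}$ and $\norm{\nabla F}=\norm{\cA_s\phi}$, so the Gagliardo--Nirenberg inequality gives the claim.
\end{proof}

\subsection{Freezing the viscosity}

For a time interval $I$, set
\[
\mathcal E(I)=\int_I\int\big(|\nabla u|^2+|u|^4+|D_tA|^2\big)\,dx\,dt .
\]
Smallness of $\mathcal E(I)$ does not make $A(t)-A(s)$ small, because a small displacement can rearrange the fine structure of $A$ completely. Nevertheless, the solution behaves as if $A$ were independent of time.

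\begin{lemma}\label{Freeze}
For each $\beta>0$ there are $\varepsilon_0>0$ and $C_\beta$, depending only on $\beta$ and $\kappa$, with the following property. If $I=[s,s+\tau]$ and $\mathcal E(I)\le\varepsilon_0$, then $v(t)=e^{-(t-s)\cA_s}u(s)$ satisfies
\[
\frac1\tau\int_I\norm{u-v}^2\le\beta\tau\norm{\nabla u(s)}^2+C_\beta\int_I\norm\sigma^2 .
\]
\end{lemma}

\begin{proof}
Replace $(u,A,\sigma)$ by $(\sqrt\tau\,u,A,\tau\sigma)(s+\tau t,\sqrt\tau\,x)$. This preserves the equation, the hypothesis and the conclusion. We may thus assume that $I=[0,1]$, on a torus $\T^2_L$ of period $2\pi L$. No constant below depends on $L$.

Let $\delta\in(0,1)$ be small and let $\varepsilon_0\le\delta^4$; both will be fixed at the end. Write
\[
\cA=\cA_0,\qquad w=u-u(0),\qquad R=\norm{\nabla u(0)}+\norm\sigma_{L^2L^2}.
\]
By \eqref{Cac} with $\phi=u(0)$,
\begin{equation}
\norm w_{L^\infty L^2}+\norm{\nabla w}_{L^2L^2}+\norm{\nabla u}_{L^2L^2}\le CR. \label{R}
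\end{equation}

\emph{Step 1: a diffeomorphism that follows most particles.}
Let $X_t$ be the flow of $u$, lifted to $\R^2$. Consider the periodic set
\[
G=\Big\{y:\int_0^1\big((u^\sharp)^2+|u|^4+|D_tA|^2\big)(t,X_t(y))\,dt\le\delta^4\Big\}.
\]
The flow preserves measure, so $|\T^2_L\setminus G|\le C\varepsilon_0\delta^{-4}$. For $y\in G$ we have $|A(t,X_t(y))-A(0,y)|\le\delta$. For $y,y'\in G$, \eqref{Max} and Gr\"onwall's inequality give $|X_t(y)-X_t(y')|\le C|y-y'|$.

Let $U(y)$ be the velocity history $t\mapsto u(t,X_t(y))$, regarded as a point of the Hilbert space $\mathcal K=L^2(0,1;\R^2)$. The map $U$ is periodic, and a second use of \eqref{Max} gives
\begin{equation}
\norm{U(y)}_{\mathcal K}\le\delta,\qquad\norm{U(y)-U(y')}_{\mathcal K}\le C\delta|y-y'|\qquad(y,y'\in G). \label{U}
\end{equation}
The Kirszbraun--Valentine theorem \cite{Val} states that a Lipschitz map from a subset of one Hilbert space into another extends to the whole space with the same constant. Apply it after embedding $\T^2_L$ in $\R^4$ as a product of two circles, and then project onto the ball of radius $\delta$ in $\mathcal K$. This extends $U$ from $G$ to the whole torus and preserves \eqref{U}, with a larger absolute constant.

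Extend $U$ by zero outside $0<t<1$, and let $U_*$ be a mollification of it in $(t,y)$. Define
\[
\Phi_t(y)=y+\int_0^tU_*(t',y)\,dt',\qquad J=\det\nabla\Phi .
\]
Then $\Phi$ is smooth, $\Phi_0=\mathrm{id}$, and
\begin{equation}
\sup_y\int_0^1\big(|\partial_t\Phi|^2+|\nabla\partial_t\Phi|^2\big)dt\le C\delta^2,\qquad
|\Phi-\mathrm{id}|+|\nabla\Phi-\mathbb I|+|J-1|\le C\delta. \label{Phi}
\end{equation}
For small $\delta$, each $\Phi_t$ is therefore a diffeomorphism of the torus. As the mollification parameter tends to zero, $\Phi_t(y)\to X_t(y)$ uniformly on $[0,1]\times G$. Since $A$ is continuous, we can arrange that
\begin{equation}
|A(t,\Phi_t(y))-A(0,y)|\le2\delta\qquad(y\in G). \label{AG}
\end{equation}
For $z\in V$ and $\Psi=\Phi_t^{\pm1}$ we have
\begin{equation}
\norm{z\circ\Psi-z}+\norm{\nabla\PP(z\circ\Psi)-(\nabla z)\circ\Psi}\le C\delta\norm{\nabla z}. \label{Comp}
\end{equation}
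The first term is bounded by integrating along the segments from $y$ to $\Phi_t(y)$. For the second, the chain rule gives $\norm{\nabla(z\circ\Psi)-(\nabla z)\circ\Psi}\le C\delta\norm{\nabla z}$. Taking the trace gives the same bound for $\nabla\cdot(z\circ\Psi)$, and $\norm{\nabla(Z-\PP Z)}=\norm{\nabla\cdot Z}$ for every field $Z$.

\emph{Step 2: low frequencies.}
Let $N\ge1$ and let $\Pi$ be the spectral projection of $\cA$ onto $[0,N]$. Fix $t_1\in(0,1]$ and $\psi=\Pi\psi$ with $\norm\psi=1$. For $t\le t_1$ put
\[
\phi(t)=e^{-(t_1-t)\cA}\psi,\qquad\tilde\phi(t)=\phi(t)\circ\Phi_t^{-1}.
\]
Then $\partial_t\phi=\cA\phi$. By the spectral theorem, Lemma \ref{Basic}(c), and the inequality $\sup_t|\phi|\le|\psi|+\int_0^{t_1}|\partial_t\phi|\,dt$,
\[
\norm{\phi}_{H^1}+\norm{\cA\phi}+\norm{\nabla\phi}_{p_0}+\Big\lVert\sup_{0\le t\le t_1}|\phi|\Big\rVert\le C_N .
\]
Consider $Q(t)=\int w\cdot\tilde\phi\,dx=\int J\,(w\circ\Phi)\cdot\phi\,dy$. We have $Q(0)=0$ and $Q'=Q_1+Q_2+Q_3$, where
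\begin{gather*}
Q_1=\int\partial_tu\cdot\tilde\phi\,dx,\qquad Q_2=\int J\,(w\circ\Phi)\cdot\cA\phi\,dy,\\
Q_3=\int\big(\partial_tJ\;w\circ\Phi+J\,(\nabla w\circ\Phi)\,\partial_t\Phi\big)\cdot\phi\,dy .
\end{gather*}
For functions of time, write $a\approx a'$ if $\int_0^{t_1}|a-a'|\,dt\le C_N(\delta R+\norm\sigma_{L^2L^2})$.

In $Q_3$, bound $|\phi|$ by its supremum in time. Apply the Cauchy--Schwarz inequality first in $t$, for fixed $y$, and then in $y$. By \eqref{R} and \eqref{Phi}, $Q_3\approx0$.

In $Q_1$ we may replace $\tilde\phi$ by $\PP\tilde\phi$, because $\partial_tu\in H$, and then use \eqref{NS}. The convective term is at most $C_N\norm u_4\norm{\nabla u}$, and $\norm u_{L^4L^4}\le\delta$. The term containing $\sigma$ is at most $C_N\norm\sigma$. Using \eqref{Comp} and changing variables, we obtain
\[
Q_1\approx-\int A\nabla u:\nabla\PP\tilde\phi\,dx\approx-\int(A\circ\Phi)(\nabla u\circ\Phi):\nabla\phi\,dy .
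\]

In $Q_2$ we replace $J$ by $1$ and $u(0)\circ\Phi$ by $u(0)$. Since $\cA\phi\in H$, the definition of $\cA$ and \eqref{Comp} give
\[
Q_2\approx\langle\PP(u\circ\Phi),\cA\phi\rangle-\langle u(0),\cA\phi\rangle\approx\int A(0)(\nabla u\circ\Phi):\nabla\phi\,dy-\langle u(0),\cA\phi\rangle .
\]

By \eqref{AG} and H\"older's inequality, the sum of the two integrals containing $A$ is bounded in absolute value by
\[
C\norm{\nabla u}\Big(\delta\norm{\nabla\phi}+|\T^2_L\setminus G|^{\frac12-\frac1{p_0}}\norm{\nabla\phi}_{p_0}\Big).
\]
This is at most $C_N\delta\norm{\nabla u}$ once $\varepsilon_0$ is small enough in terms of $\delta$ and $\kappa$. Thus $Q'\approx-\langle u(0),\partial_t\phi\rangle$, and the integral of the right side over $[0,t_1]$ is $\langle v(t_1)-u(0),\psi\rangle$. Moreover, $|Q(t_1)-\langle w(t_1),\psi\rangle|\le C_N\delta R$ by \eqref{R} and \eqref{Comp}. Taking the supremum over $\psi$, we conclude that
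\[
\norm{\Pi(u-v)(t_1)}\le C_N\big(\delta R+\norm\sigma_{L^2L^2}\big).
\]

\emph{Step 3: high frequencies.}
The operator $\cA$ is independent of time, so
\begin{equation}
\norm{\nabla v(t)}^2\le\lVert\cA^{1/2}v(t)\rVert^2\le\lVert\cA^{1/2}u(0)\rVert^2\le(1+\kappa)\norm{\nabla u(0)}^2. \label{v}
\end{equation}
Together with \eqref{R}, this gives $\norm{(1-\Pi)(u-v)}_{L^2L^2}\le CN^{-1/2}R$. Hence
\[
\norm{u-v}_{L^2L^2}\le(CN^{-1/2}+C_N\delta)R+C_N\norm\sigma_{L^2L^2}.
\]
We choose first $N$, then $\delta$, and then $\varepsilon_0$.
\end{proof}

\subsection{Iteration over time scales}

\begin{proof}[Proof of Theorem \ref{Morrey}]
By Ladyzhenskaya's inequality, $\mathcal E([0,T))\le C(B)$. Fix $t\in[t_0/2,T)$ and put $E(\tau)=\int_{t-\tau}^t\norm{\nabla u}^2$. Let $0<\vartheta\le\frac14$ and $\tau_j=\vartheta^jt_0/2$, and take $\varepsilon_0$ from Lemma \ref{Freeze} with $\beta=\vartheta^2$. Call $j$ \emph{good} if $\mathcal E([t-\tau_j,t-\tau_{j+1}])\le\varepsilon_0$. These intervals do not overlap, so at most $C(B)/\varepsilon_0$ indices are not good.

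Let $j$ be good and $\tau=\tau_j$. Choose $s\in(t-\tau,t-\tau/2)$ with $\tau\norm{\nabla u(s)}^2\le2E(\tau)$, and apply Lemma \ref{Freeze} on $[s,t-\vartheta\tau]$. It yields a time $s'\in(t-2\vartheta\tau,t-\vartheta\tau)$ at which
\[
\norm{u(s')-v(s')}^2\le2\vartheta E(\tau)+C_\vartheta\tau .
\]
By \eqref{v}, we also have $\tau\norm{\nabla v(s')}^2\le2(1+\kappa)E(\tau)$. Now \eqref{Cac} on $[s',t]$, with $\phi=v(s')$, gives
\[
E(\vartheta\tau)\le C_1\vartheta E(\tau)+C_\vartheta\tau,
\]
where $C_1=C_1(B,\kappa)$ \emph{does not depend on} $\vartheta$.

Choose $\vartheta$ so that $C_1\vartheta^\epsilon\le\frac12$, and let $d_j=\tau_j^{\epsilon-1}E(\tau_j)$. For good $j$ we have $d_{j+1}\le\frac12d_j+C$, and for every $j$ we have $d_{j+1}\le\vartheta^{-1}d_j$. Therefore $d_j$ is bounded. This proves that $E(\tau)\le C\tau^{1-\epsilon}$ for all $\tau\le t_0/2$.

Next, given $\tau\le t_0/2$, choose $s\in(t-\tau,t)$ with $\norm{\nabla u(s)}^2\le C\tau^{-\epsilon}$. Then \eqref{Cac} with $\phi=u(s)$ gives $\norm{u(t)-u(s)}^2\le C\tau^{1-\epsilon}$. Taking $\tau=4^{-j}t_0/2$, we obtain
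\[
\norm{\Delta_ju(t)}\le C\norm{u(t)-u(s)}+C2^{-j}\norm{\nabla u(s)}\le C2^{-j(1-\epsilon)}.
\]
Since $\epsilon$ is arbitrary, $u$ is bounded on $[t_0/2,T)$ in every $L^r$ with $r<\infty$.

Finally, let $t\ge t_0$ and $\tau\le t_0/4$. Choose $s\in(t-2\tau,t-\tau)$ with $\norm{\nabla u(s)}\le C\tau^{-\epsilon}$. The field $\sigma-u\otimes u$ is bounded in $L^p$ on $[s,t]$, so \eqref{Mey} gives $\norm{\nabla u}_{L^2(s,t;L^p)}\le C\tau^{1/p-\epsilon}$. The last estimate of the theorem follows by the Cauchy--Schwarz inequality in time.
\end{proof}

\section{A priori estimates for (\ref{Doi})}

Let $(u,f)$ be a smooth solution on $[0,T)$, $T\le\infty$, with $f\ge0$. Assume that $\norm{u_0}\le B_0$ and $\rho_0\le\bar\rho$, put $\kappa=\eta\bar\rho$, and let $\alpha>\alpha_*(\kappa)$. We say that a quantity is \emph{bounded for positive times} if, for every $t_0>0$, it is bounded on $[t_0,T)$ by a constant depending only on $t_0$, $B_0$, $\bar\rho$, the parameters of \eqref{Doi}, and the norm in question.

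\begin{theorem}\label{Apriori}
For every $l$ there is $N$ such that $\norm u_{C^l}$ and $\norm{M_\varphi}_{C^l}/\norm\varphi_{C^N}$ are bounded for positive times, uniformly in $\varphi$. If $k>0$, so is $\norm f_{C^l(\T^2\times\Sone)}$. If in addition $T=\infty$ and $f_0>0$ has average $\bar f$, then
\[
\norm{u(t)}_{C^l}+\norm{f(t)-\bar f}_{C^l}\le Ce^{-ct}\qquad(t\ge1),
\]
where $C$ and $c>0$ may also depend on $\bar f$.
\end{theorem}

\subsection{Energy estimate}

The density solves $D_t\rho+\nu\Lambda^{2\alpha}\rho=0$, so $\rho\le\bar\rho$ by the maximum principle. By \eqref{Visc}, $u$ solves \eqref{NS} with $\sigma=\sigma_E$. If $\norm\varphi_{C^2}\le1$, then
\begin{equation}
|M_\varphi|\le\bar\rho,\qquad|h_\varphi|\le C(1+|\nabla u|). \tag{Obs}\label{Obs}
\end{equation}
Testing the momentum equation with $u$ gives
\begin{equation}
\frac d{dt}\norm u^2+\norm{\nabla u}^2\le\norm{\sigma_E}^2\le C. \tag{Energy}\label{Energy}
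\end{equation}
By Poincar\'e's inequality, $\norm{u(t)}$ is bounded uniformly in time. We can therefore restart the solution at any time with the same kind of bounds, and it suffices to prove the first two assertions of Theorem \ref{Apriori} for $T\le1$.

\subsection{Estimates on moments}

Throughout this subsection, $M=M_\varphi$ with $\varphi$ real and $\norm\varphi_{C^2}\le1$.

\paragraph{The material derivative.} We claim that
\begin{equation}
\Big|\int(u\cdot\nabla M)\,\Lambda^{2\alpha}M\,dx\Big|\le C\norm{\nabla u}\norm M_\infty\norm M_{H^{2\alpha}}. \label{Tri}
\end{equation}
For $\alpha=1$, integrate by parts and use $\norm{\nabla M}_4^2\le C\norm M_\infty\norm M_{H^2}$.

For $\alpha<1$, write $\delta_zM=M(\cdot+z)-M$. We use the formula
\begin{equation}
\int F_1\,\Lambda^{2\alpha}F_2\,dx=\frac{c_\alpha}2\int_{\T^2}\int_{\R^2}\frac{\delta_zF_1\,\delta_zF_2}{|z|^{2+2\alpha}}\,dz\,dx \label{Gag}
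\end{equation}
and the identity $\delta_z(u\cdot\nabla M)=u\cdot\nabla_x\delta_zM+\delta_zu\cdot\nabla_z\delta_zM$. The first summand contributes zero. In the second we integrate by parts in $z$, noting that $\nabla_z\cdot\delta_zu=0$. By \eqref{Max} and symmetry, the left side of \eqref{Tri} is at most
\[
C\iint\frac{|\delta_zu|\,|\delta_zM|^2}{|z|^{3+2\alpha}}\,dz\,dx\le C\int u^\sharp\,\Gamma\,dx,
\]
where
\[
\Gamma=c_\alpha\int_{\R^2}\frac{|\delta_zM|^2}{|z|^{2+2\alpha}}\,dz=2M\Lambda^{2\alpha}M-\Lambda^{2\alpha}(M^2).
\]
The product rule in $H^{2\alpha}\cap L^\infty$ gives $\norm\Gamma\le C\norm M_\infty\norm M_{H^{2\alpha}}$, and \eqref{Tri} follows.

Test \eqref{ME} with $M$ and with $\Lambda^{2\alpha}M$. By \eqref{Obs} and \eqref{Tri},
\[
\frac d{dt}\norm M^2+\nu\norm{\Lambda^\alpha M}^2\le C(1+\norm{\nabla u}),\qquad
\frac d{dt}\norm{\Lambda^\alpha M}^2+\nu\norm{\Lambda^{2\alpha}M}^2\le C(1+\norm{\nabla u}^2).
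\]
Multiplying the second inequality by $t$ and integrating gives $\int_0^Tt\norm{\Lambda^{2\alpha}M}^2dt\le C$. Now $D_tM=h_\varphi-\nu\Lambda^{2\alpha}M$, and the entries of $A-1$ are moments. Therefore
\[
\int_0^Tt\norm{D_tA}^2dt\le C .
\]
Thus Theorem \ref{Morrey} applies on every interval $[t_0,T)$ with $t_0>0$.

\paragraph{Frequency-localized estimates.} We need the generalized Bernstein inequality of \cite{CMZ,Li}: if $g=\Delta_jZ$ is real and $2\le q<\infty$, then
\begin{equation}
\int|g|^{q-2}g\,\Lambda^{2\alpha}g\,dx\ge c4^{\alpha j}\norm g_q^q. \label{Bern}
\end{equation}
Here is a proof on the torus. Put $g_1=|g|^{q-2}g$ and $g_2=|g|^{q/2-1}g$. The quantities $\delta_zg\,\delta_zg_1$ and $(\delta_zg_2)^2$ are comparable pointwise. By \eqref{Gag}, or by the chain rule if $\alpha=1$, the left side of \eqref{Bern} is at least $c\norm{\Lambda^\alpha g_2}^2$.

Take an even Schwartz function $\chi\ge0$ of integral one with $\hat\chi$ supported in $|\xi|<\frac12$, and let $\chi_j=4^j\chi(2^j\cdot)$. Then $|\xi|^{2\alpha}\ge c4^{\alpha j}(1-\hat\chi_j(\xi))$ and $\chi_j*g=0$. Hence
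\[
4^{-\alpha j}\norm{\Lambda^\alpha g_2}^2\ge c\iint\chi_j(z)(\delta_zg_2)^2\ge c'\iint\chi_j(z)\,\delta_zg\,\delta_zg_1=2c'\int(g-\chi_j*g)\,g_1=2c'\norm g_q^q ,
\]
which proves \eqref{Bern}.

Suppose now that $D_tZ+\nu\Lambda^{2\alpha}Z=h$. By \eqref{Bern},
\begin{equation}
\frac d{dt}\norm{\Delta_jZ}_q+c4^{\alpha j}\norm{\Delta_jZ}_q\le\norm{\Delta_jh}_q+\norm{R_j}_q,\qquad R_j=[u\cdot\nabla,\Delta_j]Z. \tag{LP}\label{LP}
\end{equation}
If $K_j$ is the kernel of $\Delta_j$, then $\nabla\cdot u=0$ implies
\[
R_j(x)=\int_{\R^2}\nabla K_j(z)\cdot\big(u(x)-u(x-z)\big)\big(Z(x-z)-Z(x)\big)\,dz .
\]
Consequently, for $0<\gamma<1$,
\begin{equation}
\norm{R_j}_q\le C\norm{\nabla u}_q\norm Z_\infty,\qquad\norm{R_j}_q\le C2^{-j\gamma}\norm{\nabla u}_\infty\norm Z_{C^\gamma}. \label{Comm}
\end{equation}

\paragraph{H\"older continuity.} Choose an admissible $p$ with $\alpha>2/(p+2)$. Then choose $\epsilon>0$ so small that
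\[
a=\frac12+\frac1p-\epsilon\qquad\text{satisfies}\qquad2\alpha a>\frac2p .
\]
For $t\ge t_0$, Theorem \ref{Morrey} gives $\int_{t-\tau}^t(1+\norm{\nabla u}_p)\le C\tau^a$ for all $\tau\le\tau_0$, where $\tau_0>0$ depends only on $t_0$. Apply \eqref{LP} to $Z=M$ with $q=p$, and use \eqref{Obs} and the first bound in \eqref{Comm}. We obtain
\[
\norm{\Delta_jM(t)}_p\le Ce^{-c4^{\alpha j}\tau_0}+C\int_{t-\tau_0}^te^{-c4^{\alpha j}(t-s)}(1+\norm{\nabla u}_p)\,ds\le C2^{-2\alpha aj}.
\]
Since $\norm{\Delta_jM}_\infty\le C2^{2j/p}\norm{\Delta_jM}_p$, there is $\gamma_0\in(0,1)$ such that
\begin{equation}
\norm{M_\varphi}_{C^{\gamma_0}}/\norm\varphi_{C^2}\quad\text{is bounded for positive times.} \tag{Hol}\label{Hol}
\end{equation}

\subsection{Control of higher derivatives}

The next lemma is a Schauder estimate which requires no time regularity of the coefficients.

\begin{lemma}\label{Schauder}
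Let $\gamma,\zeta\in(0,1)$, and let $A$ be as in \eqref{NS}. Let $z(t)\in V$ be a smooth solution of $\partial_tz=\PP\,\nabla\cdot(A\nabla z+F)$ on $[s_0,T)\subset[0,1]$. Suppose that at every time
\[
\norm A_{C^\gamma}+\norm z\le B,\qquad\norm F_{C^\gamma}\le B\big(1+\norm z_{C^{1+\gamma}}^\zeta\big).
\]
Then $\norm{z(t)}_{C^{1+\gamma}}\le C(B,\kappa,\gamma,\zeta)\,(t-s_0)^{-2}$.
\end{lemma}

\begin{proof}
Fix $x_0$ and write $\partial_tz=\PP\,\nabla\cdot(A(t,x_0)\nabla z+\tilde F)$, where $\tilde F=(A-A(t,x_0))\nabla z+F-F(t,x_0)$. Then
\[
|\tilde F(t,x_0+y)|\le C|y|^\gamma\big(\norm{\nabla z}_\infty+\norm F_{C^\gamma}\big).
\]
On divergence-free fields, the frozen operator is the scalar Fourier multiplier $-A(t,x_0)(e\otimes\xi):(e\otimes\xi)$, where $e=\xi^\perp/|\xi|$. This symbol is at most $-|\xi|^2$. It is homogeneous of degree two and smooth away from the origin, uniformly in $t$ and $x_0$. Duhamel's formula and integration by parts in $\xi$ therefore give, for $s<t$,
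\[
|\Delta_j\nabla z(t,x_0)|\le C4^je^{-c4^j(t-s)}\norm{z(s)}+C\int_s^t4^je^{-c4^j(t-s')}\int_{\R^2}\frac{4^j|\tilde F(s',x_0+y)|}{(1+2^j|y|)^4}\,dy\,ds' .
\]
Multiply by $2^{j\gamma}$ and take the supremum over $j$ and $x_0$. With $Y(t)=\norm{z(t)}_{C^{1+\gamma}}$, we obtain
\[
Y(t)\le C(t-s)^{-2}+C\sup_{[s,t]}\big(\norm{\nabla z}_\infty+\norm F_{C^\gamma}\big)\le C(t-s)^{-2}+\tfrac18\sup_{[s,t]}Y .
\]
The last step uses $\norm{\nabla z}_\infty\le CY^{2/(2+\gamma)}$, the hypothesis on $F$, and Young's inequality. Take $s=(s_0+t)/2$, multiply by $(t-s_0)^2$, and take the supremum over $t\le T'<T$. The last term is absorbed, with a bound independent of $T'$.
\end{proof}

Suppose that all moments are bounded for positive times in $C^{l+\gamma}$, where $l\ge0$ is an integer and $0<\gamma<1$. We show that $u$ is then bounded in $C^{l+1+\gamma}$, and that the moments are bounded in $C^s$ for every $s<l+\gamma+2\alpha$, always for positive times.

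First apply Lemma \ref{Schauder} to $z=u$ and $F=\sigma_E-u\otimes u$. Its hypothesis holds because $\norm u_4$ is bounded by Theorem \ref{Morrey}, and
\[
\norm{u\otimes u}_{C^\gamma}\le C\norm u_\infty\norm u_{C^\gamma}\le C\norm u_{C^{1+\gamma}}^\zeta\norm u_4^{2-\zeta},\qquad\zeta=\frac{\gamma+1}{\gamma+3/2}<1 .
\]
Then apply the lemma to $z=\partial^\mu u$ for $|\mu|=1,\dots,l$ in turn. In each case
\[
F=\partial^\mu(\sigma_E-u\otimes u)+[\partial^\mu,A]\nabla u
\]
is bounded in $C^\gamma$ by the preceding step. This gives the bound for $u$.

For $|\mu|=l$, the function $Z=\partial^\mu M_\varphi$ solves
\[
D_tZ+\nu\Lambda^{2\alpha}Z=\partial^\mu h_\varphi-[\partial^\mu,u\cdot\nabla]M_\varphi,
\]
and the right side is bounded in $C^\gamma$. By \eqref{LP} and the second bound in \eqref{Comm}, $\norm{\Delta_jZ}_q\le C_q2^{-j(\gamma+2\alpha)}$ for every finite $q\ge2$. Taking $q$ large gives the bound for the moments.

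Starting from \eqref{Hol}, we reach any $C^l$ in finitely many steps. Once the bounds on $u$ are fixed, each step is linear in $\varphi$ and costs at most two derivatives of $\varphi$. This proves the first assertion of Theorem \ref{Apriori}.

\paragraph{Regularity in the angle.} Let $\hat f_n=M_{e^{-in\theta}}$. We can write $b[u]=\sum_{d\in\{0,\pm2\}}b_d[u]e^{id\theta}$, with $b_{-d}=\overline{b_d}$ and $|b_d|\le C|\nabla u|$. Then \eqref{ME} reads
\begin{equation}
(D_t+\nu\Lambda^{2\alpha}+kn^2)\hat f_n=-in\sum_db_d[u]\hat f_{n-d}. \tag{Modes}\label{Modes}
\end{equation}
For positive times $\nabla u$ is bounded, so
\[
\frac d{dt}\lVert\hat f_n\rVert+kn^2\lVert\hat f_n\rVert\le C|n|\max_d\lVert\hat f_{n-d}\rVert .
\]
If $k>0$, induction on $N$ shows that $\sup_n(1+|n|)^N\lVert\hat f_n\rVert$ is bounded for positive times, for every $N$. By the first assertion, $\lVert\hat f_n\rVert_{C^l}$ grows at most polynomially in $n$ for each $l$. Interpolation now bounds $f$ in every $C^l(\T^2\times\Sone)$.

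\subsection{Free energy and decay}

Let $k>0$, $T=\infty$ and $f_0>0$. Then $f$ remains positive. Since $\partial_\theta b[u]=-2\nabla u:m\otimes m$, the work of the elastic stress cancels in the derivative of the free energy
\[
\mathcal F=\frac12\norm u^2+\iint\Big(f\log\frac f{\bar f}-f+\bar f\Big)\,dx\,d\theta .
\]
This gives the usual inequality
\begin{equation}
\frac{d\mathcal F}{dt}+\norm{\nabla u}^2+k\iint\frac{|\partial_\theta f|^2}f+\nu\iint\log f\,\Lambda^{2\alpha}f\le0. \tag{FE}\label{FE}
\end{equation}
For $t\ge1$ we know that $f\le C$. Hence $\mathcal F$ is comparable to $\norm u^2+\norm{f-\bar f}^2_{L^2_{x,\theta}}$. For the same reason, and by \eqref{Gag} if $\alpha<1$, the two double integrals in \eqref{FE} dominate $c\norm{\partial_\theta f}^2_{L^2_{x,\theta}}$ and $c\norm{\Lambda^\alpha f}^2_{L^2_{x,\theta}}$ respectively. Poincar\'e's inequality gives $\mathcal F'+c\mathcal F\le0$. Interpolating with the uniform bounds completes the proof of Theorem \ref{Apriori}.

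\section{Well-posedness of (\ref{Doi})}

\subsection{Existence of the solution}

\begin{proposition}\label{Local}
For smooth data with $f_0\ge0$, there is a unique smooth solution with $f\ge0$ on an interval $[0,T_0]$. The time $T_0$, and the norms of $u$ in $L^\infty H^3\cap L^2H^4$ and of $f$ in $L^\infty H^3$, are controlled by $\norm{u_0}_{H^3}+\norm{f_0}_{H^3}$.
\end{proposition}

\begin{proof}
Start from $u^0=0$. Given $u^j$, let $f^j\ge0$ solve the linear Fokker--Planck equation with velocity $u^j$ and datum $f_0$. Then let $u^{j+1}$ solve the linear, uniformly parabolic problem
\[
\partial_tu^{j+1}=\PP\,\nabla\cdot\big(A[f^j]\nabla u^{j+1}+\sigma_E[f^j]-u^{j+1}\otimes u^j\big),\qquad u^{j+1}(0)=u_0 .
\]
For integers $l\ge3$, the standard commutator estimates and $A[f^j]\ge1$ give
\begin{equation}
\frac d{dt}\lVert f^j\rVert_{H^l}\le C\lVert u^j\rVert_{H^4}\lVert f^j\rVert_{H^l}+C\lVert u^j\rVert_{H^{l+1}}\lVert f^j\rVert_{H^3} \label{fH}
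\end{equation}
and
\begin{align*}
\frac d{dt}\lVert u^{j+1}\rVert_{H^l}^2+\lVert u^{j+1}\rVert_{H^{l+1}}^2\le{}&C\big(1+\lVert u^j\rVert_{H^3}^2+\lVert f^j\rVert_{H^3}^2\big)\lVert u^{j+1}\rVert_{H^l}^2\\
&+C\big(1+\lVert u^{j+1}\rVert_{H^3}^2\big)\big(\lVert u^j\rVert_{H^l}^2+\lVert f^j\rVert_{H^l}^2\big).
\end{align*}
For $l=3$ we have $\int_0^{T_0}\lVert u^j\rVert_{H^4}\le\sqrt{T_0}\,\lVert u^j\rVert_{L^2H^4}$. Induction on $j$ therefore gives uniform bounds in the stated spaces if $T_0$ is small.

For $l>3$, let $Y_j(t)=\sup_{[0,t]}\lVert u^j\rVert_{H^l}^2+\int_0^t\lVert u^j\rVert_{H^{l+1}}^2$. On the same interval, the two inequalities give $\lVert f^j(t)\rVert_{H^l}^2\le C(1+Y_j(t))$ and $Y_{j+1}(t)\le C+C\int_0^tY_j$. So all higher norms are bounded uniformly in $j$.

The iterates are uniformly Lipschitz in the space and angle variables. The $L^2$ estimates for $w^j=u^{j+1}-u^j$ and $g^j=f^{j+1}-f^j$ therefore read
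\[
\lVert g^j\rVert_{L^\infty L^2}\le C\sqrt{T_0}\,\lVert w^j\rVert_{L^2H^1},\qquad
\lVert w^{j+1}\rVert_{L^\infty L^2\cap L^2H^1}\le C\sqrt{T_0}\big(\lVert w^j\rVert_{L^\infty L^2}+\lVert g^j\rVert_{L^\infty L^2}\big).
\]
After decreasing $T_0$, the iteration converges to a smooth solution. The same estimates give uniqueness.
\end{proof}

Suppose that $\alpha>\alpha_*(\eta\norm{\rho_0}_\infty)$ and that this solution has a finite maximal time $T$. Theorem \ref{Apriori} bounds $u$ in $H^4$ on $[T/2,T)$, and then \eqref{fH} bounds $f$ in $H^3$. Proposition \ref{Local} extends the solution beyond $T$, a contradiction. Hence smooth data give global smooth solutions.

For general data, regularize $u_0$ and $f_0$ by the heat semigroups on $\T^2$ and $\T^2\times\Sone$. This preserves the averages and does not increase $\norm{u_0}$, $\norm{\rho_0}_\infty$ or the $H^3$ norms. It also makes $f_0$ positive, unless $f_0=0$; in that case $f=0$ and the decay of $u$ follows from \eqref{Energy}.

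The resulting solutions satisfy \eqref{Energy} and Theorem \ref{Apriori} uniformly, and the equations bound their time derivatives. Along a subsequence, the velocities and all moments converge with all derivatives, locally uniformly for $t>0$. The limiting moments are positive linear functionals of $\varphi$ bounded by $\norm{\rho_0}_\infty\norm\varphi_{L^\infty}$, so they define nonnegative measures $f(t,x,\cdot)$. In the weak formulation, the interval $(0,t_0)$ contributes $O(\sqrt{t_0})$ uniformly, by \eqref{Obs} and \eqref{Energy}. The limit is therefore a weak solution with the prescribed data, and it satisfies (i) and (iii).

If the data are in $H^3$, then Proposition \ref{Local}, Theorem \ref{Apriori} and \eqref{fH} also show that the limit belongs to $L^\infty H^3$ on every finite time interval.

\subsection{Uniqueness of the solution}

Let $(v,f)$ be the solution just constructed, and let $(u,\tilde f)$ be any weak solution with the same data. We work on a finite interval $[0,T]$, and constants may depend on both solutions. Put
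\[
w=u-v,\qquad g_n=\hat{\tilde f}_n-\hat f_n,\qquad|g|^2=\sum_nc_n|g_n|^2,\qquad c_n=(1+n^2)^{-3}.
\]
Thus $g$ is a bounded function with values in a weighted $\ell^2$ space.

Both velocities have time derivative in $L^2V'$. They are therefore continuous in $L^2$, and we may test their difference with $w$. The stresses involve only the modes $|n|\le4$, and $A[\tilde f]\ge1$. Hence
\begin{equation}
\frac d{dt}\norm w^2+\norm{\nabla w}^2\le C\norm{\nabla v}^2\norm w^2+C\big\lVert\,|g|\,(1+|\nabla v|)\big\rVert^2. \tag{Rel}\label{Rel}
\end{equation}
By \eqref{Modes},
\begin{equation}
(\partial_t+u\cdot\nabla+\nu\Lambda^{2\alpha}+kn^2)g_n=-in\sum_db_d[u]g_{n-d}-in\sum_db_d[w]\hat f_{n-d}-\nabla\cdot(w\hat f_n). \label{g}
\end{equation}
The second term on the right has weighted norm at most $C|\nabla w|$. The first term loses no derivative in the energy estimate. Indeed, its part with $d=0$ contributes a purely imaginary number, and a shift of index in the part with $d=-2$ gives
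\begin{equation}
\Big|\mathrm{Re}\sum_{n,d}c_n\,in\,b_dg_{n-d}\overline{g_n}\Big|=\Big|\mathrm{Re}\sum_ni\big(nc_n-(n-2)c_{n-2}\big)b_2g_{n-2}\overline{g_n}\Big|\le C|\nabla u||g|^2. \label{Canc}
\end{equation}

\paragraph{Data in $H^3$.} In this case $\nabla v$ and $\nabla\hat f_n$ are bounded, uniformly in $n$. The $L^2$ energy inequality for each $g_n$ is justified by mollification in $x$. The diffusion has a favorable sign, and the commutator with $u\cdot\nabla$ tends to zero in $L^1$ by the DiPerna--Lions lemma \cite{DL}, since $\nabla u$ and $g_n$ lie in $L^2_{t,x}$. Sum with the weights $c_n$, and use \eqref{Canc} and $|\nabla u||g|^2\le C|g|^2+C|\nabla w||g|$. We obtain
\[
\norm{g(t)}^2\le C\int_0^t\big(\norm g^2+\norm w^2+\norm{\nabla w}\norm g\big)\,ds .
\]
Together with \eqref{Rel} and Gr\"onwall's inequality, this gives $w=0$ and $g=0$. In particular, for smooth data the constructed solution is the global smooth one.

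\paragraph{General data, $\alpha=1$: control of $v$ near $t=0$.} Fix an admissible $p$. We claim that
\begin{equation}
\int_0^Tt^{1-2/p}\norm{\nabla v}_p^2\,dt<\infty. \label{Weight}
\end{equation}
The set $\{v(t):0\le t\le2T\}$ is compact in $L^2$, so the high frequencies of $v$ are uniformly small in $L^2$. Apply the inequality $\norm z_{2p}^2\le C\norm z\norm{\nabla z}_p$ to the high-frequency part, and Bernstein's inequality to the rest. For every $\delta>0$, this gives
\[
\norm{v\otimes v}_p\le\delta\norm{\nabla v}_p+C_\delta .
\]
Since $v$ is smooth for $t>0$, we may apply \eqref{Mey} on $[s,2s]$ and absorb the term containing $\delta$. Thus
\[
\int_s^{2s}\norm{\nabla v}_p^2\,dt\le Cs^{2/p}\norm{\nabla v(s)}^2+Cs\qquad(0<s\le T).
\]
Multiply by $s^{-2/p}$ and integrate over $s\in(0,T)$. Fubini's theorem gives \eqref{Weight}.

\paragraph{General data, $\alpha=1$: control of $g$.} Define $q>2$ by $\frac1q=\frac12-\frac1p$, and let
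\[
W(t)^2=\sup_{[0,t]}\norm w^2+\int_0^t\norm{\nabla w}^2 .
\]
Each $g_n$ solves a heat equation with zero datum and with forcing of size $O(1+n^2)$ in $L^2H^{-1}$. Since $\sum c_n(1+n^2)^2<\infty$, we have $g\in L^2H^1$ and $\partial_tg\in L^2H^{-1}$, with values in the weighted space. As $g$ is bounded, we may test \eqref{g} with $|g|^{q-2}g$.

Set $y=\norm g_q^q$, $Z=|g|^{q/2}$ and $\mathcal D=\int|g|^{q-2}|\nabla g|^2$, so that $\norm Z_{H^1}^2\le C(y+\mathcal D)$. We use \eqref{Canc}, and we integrate the last term of \eqref{g} by parts. This gives
\[
y'+c\mathcal D\le C\int\big(|\nabla u|Z^2+|\nabla w||g|^{q-1}+|w||g|^{q-2}|\nabla g|\big)\,dx .
\]
By the H\"older and Gagliardo--Nirenberg inequalities, the three terms are bounded by constant multiples of
\[
\norm{\nabla u}\norm Z\norm Z_{H^1},\qquad\norm{\nabla w}\norm Z\norm Z_{H^1}^{1-2/q},\qquad\norm w_q\,y^{\frac12-\frac1q}\,\mathcal D^{1/2}.
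\]
Young's inequality yields
\[
y'\le C(1+\norm{\nabla u}^2)y+C\big(\norm{\nabla w}^2y\big)^{\frac q{q+2}}+C\norm w_q^2\,y^{1-\frac2q}.
\]
Interpolation also gives $\int_0^t\norm w_q^2\le Ct^{2/q}W(t)^2$. By the Gr\"onwall and H\"older inequalities, $Y=\sup_{[0,t]}y$ therefore satisfies
\[
Y\le Ct^{\frac2{q+2}}\big(W(t)^2Y\big)^{\frac q{q+2}}+Ct^{\frac2q}W(t)^2Y^{1-\frac2q}.
\]
Whichever term on the right is larger, we get $Y\le CtW(t)^q$. That is,
\[
\norm{g(t)}_q\le Ct^{1/q}W(t).
\]

Insert this into \eqref{Rel}, using H\"older's inequality and $\frac2q=1-\frac2p$. We arrive at
\[
W(t)^2\le C\int_0^t\big(1+\norm{\nabla v}^2+s^{1-2/p}\norm{\nabla v}_p^2\big)W(s)^2\,ds .
\]
The coefficient is integrable by \eqref{Weight}, so $W=0$, and then $g=0$. A measure on $\Sone$ is determined by its Fourier coefficients, so $\tilde f=f$. This proves (ii) and completes the proof of Theorem \ref{Main}.

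\section{Conclusion}

For viscous stress of any strength, the two-dimensional Doi model is globally regular with spatial diffusion of order one, or slightly less. With the usual second-order diffusion, it has a unique weak solution for every square-integrable initial velocity and every initial distribution with bounded number density. We do not claim that the threshold $\alpha_*$ is sharp, and for $\alpha<1$ we have proved uniqueness only for $H^3$ data.

Global regularity for $\nu=0$ and $\eta>0$ is not settled here. Theorem \ref{Morrey} does apply to smooth solutions in that case, because $|D_tA|\le C(1+|\nabla u|)$. Spatial diffusion is needed only from the H\"older estimate \eqref{Hol} onward.

\end{document}
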